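\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\diamond}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\modelsfin}{\models_{\mathrm{fin}}}
\newcommand{\Laws}{\mathcal{L}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hgt}{ht}

\title{The implication graph of equational laws of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Equational Theories Project determined the implications between magma laws of order at most $4$. We determine almost all implications between laws of order at most $n$, as $n\to\infty$, both for arbitrary magmas and for finite magmas. The density of the implication graph tends to $0$, while that of the finite implication graph tends to a computable constant between $0.56$ and $0.64$. Almost every law has an infinite model, and asymptotically half of all laws have no non-trivial finite one. The main tool is a small cancellation theorem for equational laws.
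\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper describes the implications between equational laws on magmas when the laws are long. The answer is very different from what the complete data for short laws suggest.

\subsection{Laws and implications}

A \emph{magma} is a set with a binary operation $\op$. A \emph{law} is a formal identity $s\simeq t$ between two words built from variables and $\op$. Its \emph{order} is the number of occurrences of $\op$, and it is \emph{non-trivial} if $s\ne t$. We write $\E\models\E'$ if all models of $\E$ satisfy $\E'$, and $\E\modelsfin\E'$ if all finite models do. An \emph{Austin law} is a law that has an infinite model but no finite model with more than one element \cite{austin,kis2}.

There is no algorithm for deciding whether $\E\models\E'$ (see \cite[\S1.1]{etp}), nor for deciding whether a law has a non-trivial finite model \cite{mckenzie}. One can therefore hope to treat all short laws, or almost all long ones.

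\subsection{Laws of small order}

Let $\Laws_n$ be the set of laws of order at most $n$, up to renaming variables and exchanging sides, with $x\simeq x$ as the only trivial law. The Equational Theories Project (ETP) \cite{etp} computed the relation $\models$ on the $4694$ laws of $\Laws_4$. It found that $37.12\%$ of the implications are true, and that $1496$ of the laws are equivalent to the singleton law $x\simeq y$. Restricting to finite magmas adds at most $822$ implications to the $8\,178\,279$ true ones.

Austin laws are scarce in this range. Kisielewicz showed that there are none in $\Laws_4$ (see \cite{kis1,kis2} and \cite[\S5.1]{etp}). Among the $57\,882$ laws of order $5$, the ETP listed ten Austin laws and $120$ undecided candidates, as reported in \cite{zhao}. Xie, Ye and Zhang \cite{alps} and Zhao, Wu, Yang and Miao \cite{zhao} have since settled some of these by computer, along with several hundred further laws. Their methods treat one law at a time.

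\subsection{Outcomes}

Let $\E,\E'$ be independent and uniformly distributed in $\Laws_n$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[Arbitrary magmas]\label{main}
W.h.p.\ the following hold.
\begin{itemize}
\item[(i)] $\E$ implies no non-trivial law of order less than $n^{1/5}$. In particular, $\E$ has an infinite model.
\item[(ii)] $\E\not\models\E'$.
\end{itemize}
\end{theorem}

Call a word or a law \emph{repetition-free} if no variable occurs in it twice.

\begin{theorem}[Finite magmas]\label{main-fin}
W.h.p.\ $\E$ has the same finite models as an explicit repetition-free law $\E^\flat$, whose distribution converges in total variation as $n\to\infty$. Moreover
\[
\Prob(\E\modelsfin\E')\longrightarrow\gamma,
\]
where $\gamma$ is a computable real number with $9/16\le\gamma<0.64$.
\end{theorem}

Thus almost every implication that holds for finite magmas fails for some infinite magma. The proofs also give the following two results.

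\begin{corollary}[Austin laws and spectra]\label{cor-austin}
The proportion of Austin laws in $\Laws_n$ tends to $1/2$. So does the proportion of laws with models of every finite size.
\end{corollary}

The second proportion is about $65\%$ for $n=4$ and $60\%$ for $n=9$ \cite[\S9]{etp}.

\begin{corollary}[Generic decidability]\label{cor-alg}
There is a polynomial-time algorithm which, given two laws, either decides both $\E\models\E'$ and $\E\modelsfin\E'$ correctly or declines to answer, and which declines on a proportion $o(1)$ of $\Laws_n\times\Laws_n$.
\end{corollary}

These results are analogous to the theorems that a generic finitely presented group is hyperbolic \cite{olsh} and that many decision problems for groups are generically easy \cite{kmss}. The difficulty specific to laws is that arbitrary words may be substituted for their variables. The classical non-overlap conditions, such as those of McNulty \cite{mcnulty} and of \cite[\S6.3]{etp}, ask that no instance of a proper non-variable subword of $t$ be an instance of $t$. This fails for almost every $t$, since $t$ is an instance of any subword $y\op z$ with $y\neq z$. Our proofs use three techniques.

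\begin{itemize}
\item A \textbf{small cancellation theorem} constructs models while allowing such overlaps. Cancellations may erase large parts of $t$, but the values of the variables can still be recovered from what remains. See Section~\ref{construct-sec}.
\item A random law has variables with very few occurrences, to which that theorem does not apply. We remove them by \textbf{pruning} the law to a stronger one. See Section~\ref{prune-sec}.
\item In a finite magma, the familiar \textbf{equivalence of injectivity and surjectivity} forces the shorter side of a random law to be constant. See Section~\ref{finite-sec}.
\end{itemize}

Our models are sets of trees in which the product is the ordered pair, except at certain prescribed inputs. This form of construction is well established; see \cite{jezek}, \cite[\S6.3]{etp}, and especially \cite{zhao}, where consistency is proved for individual laws by descent on size, sometimes after replacing a subword by a fresh variable. What is new here is a consistency criterion general enough to cover almost all laws. No computer calculation is used.

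\section{Notation and probabilistic foundations}\label{notation-sec}

\subsection{Words as trees}

We regard a word $t$ as a binary tree with variables at its leaves. Forgetting the variables gives its \emph{shape}. Nodes are binary strings: the root is the empty string, the left and right children of $q$ are $q0$ and $q1$, and the \emph{depth} of $q$ is its length. We write $t|_q$ for the subword at $q$, and $\hgt t$ for the \emph{height}, the largest depth of a node. A node counts as its own ancestor. A \emph{cherry} is a node with two children, both leaves. If $qU$ is a node, we say that $t$ contains a \emph{path labelled $U$} starting at $q$.

In a magma we put $L_ab=R_ba=a\op b$. The Catalan and Bell numbers are denoted by $C_n$ and $B_n$.

\subsection{Random laws}

Up to renaming variables, an ordered pair of words of total order $n$ is given by one of $C_{n+1}$ pairs of shapes and one of $B_{n+2}$ partitions of the leaves. The two words have equal order in a proportion $o(1)$ of cases, and $B_{n+1}=o(B_{n+2})$. So, up to an error $o(1)$ in total variation, $\E$ is a law $s\simeq t$ of order exactly $n$, with $s$ of smaller order than $t$, whose shapes and partition are uniform and independent.

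The probability that $s$ has a given shape of order $k$ is asymptotic to $2C_{n-k}/C_{n+1}$, which tends to $4^{-k}/2$. These limits sum to $1$. They form the distribution $\mathrm{GW}$ of the Galton--Watson tree in which each node has zero or two children with equal probability. In proving that an event holds w.h.p., we may therefore \emph{fix the shape of $s$}. The shape of $t$ is then uniform of order $n'=n-k$.

\begin{lemma}[Variables]\label{variables}
The partition can be sampled by choosing a random integer $M$, and then giving each leaf an independent uniform variable out of $M$. W.h.p.\ $M=(1+o(1))n/\log n$, and some variable occurs exactly once in $t$ and not at all in $s$.
\end{lemma}

\begin{proof}
Put $N=n+2$. The first assertion is Stam's urn model \cite{stam}, in which $\Prob(M=m)=m^N/(e\,m!\,B_N)$. The ratio of consecutive probabilities is $(1+1/m)^N/(m+1)$. This decreases in $m$, tends to $\infty$ at $m=(1-\delta)N/\log N$, and tends to $0$ at $m=(1+\delta)N/\log N$, for any fixed $0<\delta<1$. The estimate for $M$ follows.

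At most $B_{N-1}=o(B_N)$ partitions have no singleton block, since deleting the last element and breaking its block into singletons is injective on them. A given leaf of $s$ is a singleton in exactly $B_{N-1}$ partitions.
\end{proof}

The \emph{spine} of $t$ starts at the root and always moves to the child of larger order, stopping at a tie. A \emph{step} of the spine consists of its direction and the shape of the other child.

\begin{lemma}[Spine]\label{spine}
If $L=O(n^{1/5})$, the first $L$ steps are within $o(1)$ in total variation of $L$ independent steps, each with a uniform direction and an independent $\mathrm{GW}$ shape.
\end{lemma}

\begin{proof}
A sequence of steps with shapes of orders $k_1,\dots,k_L\le\sqrt n$ has probability
\[
C_{n'-L-\sum k_i}/C_{n'}=(1+o(1))\prod_i4^{-1-k_i}.
\]
The product is its probability in the independent model, where such sequences have total mass $1-O(Ln^{-1/4})$.
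\end{proof}

For random laws we use the parameters
\[
g=\lceil n^{1/5}\rceil,\qquad g_0=\lceil2\log_2n\rceil,\qquad \ell=g_0\lceil\log^2n\rceil,
\]
and call a leaf \emph{shallow} if its depth is at most $n^{0.22}$.

\begin{lemma}[Shape]\label{shape}
W.h.p.\ the word $t$ has the following properties.
\begin{itemize}
\item[(a)] The spine has at least $2g$ steps, and the shapes in the first $2g$ steps have height at most $n^{0.21}$.
\item[(b)] At most $n^{0.45}$ leaves are shallow.
\item[(c)] At least $n/40$ cherries have a cherry as their sibling.
\item[(d)] At most $n^{3/2}\log^4n$ ordered pairs of leaves $(\lambda,\lambda')$ have a common ancestor within distance $\ell$ of $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{spine} and Kolmogorov's estimate that a $\mathrm{GW}$ tree has height at least $m$ with probability $O(1/m)$. By Aldous's law of large numbers for fringe subtrees \cite{aldous} (see also \cite[\S7]{janson}), a fixed shape of order $i$ is w.h.p.\ the shape of $t|_q$ for $(4^{-i}+o(1))n$ nodes $q$. The balanced shape of order $3$ gives (c).

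Let $C(z)=\sum C_mz^m$. One step of a marked path has generating function $P(z)=2zC(z)=1-\sqrt{1-4z}$. The expected number of leaves at depth $i$, for $1\le i\le n'$, is
\[
\frac{[z^{n'}]P(z)^i}{C_{n'}}=\frac{2^i}{C_{n'}}\cdot\frac{i}{2n'-i}\binom{2n'-i}{n'}\le2i.
\]
Trees with two distinct marked leaves, whose last common ancestor is at distance $i$ from the first, have generating function $2zP(z)^{i-1}/(1-4z)$. As $P(1/4)=1$, the coefficient of $z^{n'}$ is at most $4^{n'}=O(n^{3/2}C_{n'})$. Summing over $i$ and applying Markov's inequality gives (b) and (d).
\end{proof}

\section{Counterexample constructions}\label{construct-sec}

This section is deterministic, and $g\ge2$ is arbitrary.

\subsection{A small cancellation condition}

Let $s\simeq t$ be a law, and let $W=w_1\cdots w_{2g}$ be a node of $t$ with $w_1=1$. Put
\[
W_j=w_1\cdots w_j,\qquad U=W_g,\qquad V=w_{g+1}\cdots w_{2g}.
\]
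The \emph{side words} of $t$ are its subwords at the siblings of $W_1,\dots,W_{2g}$. Let $h$ be the largest height among these and $s$. A node of $t$ is \emph{deep} if its depth exceeds $2g+h$; it then lies strictly below $W$. For a node $q$, let
\[
J(q)=\{1\le j\le g:\ q=q'W_j\text{ for some non-empty string }q'\},
\]
and call $q$ \emph{safe} if $J(q)$ is empty. Note that $1\in J(q1)$ whenever $q$ is not the root, and that $j+1\in J(qw_{j+1})$ whenever $j\in J(q)$ and $j<g$.

We will divide the variables of the law into \emph{ordinary} and \emph{exceptional} ones, and use the same adjectives for the leaves that carry them. A node is \emph{exposed} if it is deep and its sibling is not an exceptional leaf.

\begin{definition}\label{admissible}
The law is \emph{admissible} along $W$ if the following hold for some such division.
\begin{itemize}
\item[(A1)] $w_{i+1}\cdots w_{i+g}\ne V$ for $0\le i<g$.
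\item[(A2)] $g\notin J(q)$ for every node $q$ of $t$.
\item[(A3)] For each $1\le j\le g$, each ordinary variable has an exposed occurrence $p$ in $t$ with $j\notin J(p)$.
\item[(A4)] An exceptional variable $y$ does not occur in $s$, and all its occurrences in $t$ are deep right children. The parent of one of them is an exposed safe cherry $\alpha_y$, called the \emph{anchor} of $y$.
\end{itemize}
\end{definition}

A variable satisfies (A3) if it has an exposed safe occurrence, or if it has exposed occurrences both as a left child and as a right child. Exceptional variables may be ignored on a first reading. They are needed because about $\sqrt{n/\log n}$ variables of a random law occur only as right children, which is too many for our pruning argument to remove.

\begin{theorem}[Small cancellation for laws]\label{small-canc}
If $s\simeq t$ is admissible along $W$, then it has a countably infinite model that violates every non-trivial law in which neither side contains a path labelled $U$.
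\end{theorem}

For the rest of the section we fix an admissible law.

\subsection{Rule systems}

Let $T$ be the set of all words over a countably infinite alphabet, with the formal product written $\pair ab$. Fix a linear order on $T$ in which words of smaller height come first. A word \emph{follows} a string if that string is one of its nodes, and each step of the path to it moves to a child strictly taller than its sibling. A word follows at most one string of each length.

\begin{definition}
A \emph{rule} consists of three words, a \emph{core} $c$, a \emph{redex} $D(c)$ and an \emph{output} $o(c)$, such that:
\begin{itemize}
\item $c$ follows $V$, and $D(c)|_U=c$;
\item $o(c)$, and the subwords of $D(c)$ at the siblings of $W_1,\dots,W_g$, all have height less than $\hgt c$.
\end{itemize}
A \emph{rule system} is a set of rules with distinct cores. It defines a magma operation on $T$ by
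\[
a*b=\begin{cases}o(c)&\text{if $\pair ab=D(c)$ for a core $c$,}\\ \pair ab&\text{otherwise.}\end{cases}
\]
\end{definition}

Fix a rule system, and put $D_j(c)=D(c)|_{W_j}$ for $0\le j\le g$. The \emph{rank} $\rho(a)$ of a word is the largest core among its subwords, or $-\infty$ if there is none.

The word $D_j(c)$ follows $w_{j+1}\cdots w_{2g}$, so by (A1) it is not a core when $j<g$. All other subwords of $D(c)$ have height less than $\hgt c$. This gives the following facts, which we use without further comment.
\begin{itemize}
\item $D_j(c)$ has rank $c$, and contains $c$ only at the node $w_{j+1}\cdots w_g$. In particular, it determines $j$ and $c$.
\item The only nodes of $D(c)$ whose subwords have rank $c$, or height at least $\hgt c$, are $W_0,\dots,W_g$.
\item If $\pair ab=D(c)$, then $b=D_1(c)$, while $a$ and $a*b$ have rank less than $c$.
\end{itemize}

\subsection{Evaluations}

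The value of an exceptional variable can disappear at all its occurrences at once. The next definition lets us forget that value when this happens.

\begin{definition}
An \emph{evaluation} $v$ consists of a set of exceptional variables, called \emph{suppressed}, and a value $v(q)\in T$ for each non-root node $q$ of $t$ other than the leaves with suppressed variables. We require the following.
\begin{itemize}
\item[(V1)] Leaves with the same unsuppressed variable $y$ have the same value $v(y)$.
\item[(V2)] If $q1$ is a leaf with a suppressed variable $y$, then $v(q)=v(\alpha_y)$ and $v(q0)=v(\alpha_y0)$.
\item[(V3)] At every other non-root inner node, $v(q)=v(q0)*v(q1)$. We say that $v$ \emph{cancels} at $q$ if $\pair{v(q0)}{v(q1)}$ is a redex.
\item[(V4)] Each unsuppressed exceptional variable has an occurrence at whose parent $v$ does not cancel.
\end{itemize}
\end{definition}

Every assignment of the variables in $(T,*)$ gives an evaluation. Indeed, compute the values of all subwords, and suppress each exceptional $y$ for which there is cancellation at the parent of every occurrence. The value of such a $y$ is some $D_1(c)$, so the redex is $D(c)$ each time, and (V2) holds.

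The \emph{ports} of $v$ are the anchors and the leaves at which $v$ is defined. Note that $\alpha_y0$ is an ordinary leaf, hence a port. Two ports are \emph{twins} if they are equal or are leaves with the same variable. An exposed port $p$ is \emph{inert} if:
\begin{itemize}
\item[(I1)] when $p$ is an exceptional leaf, $v$ does not cancel at its parent;
\item[(I2)] when $v(p)=D_j(c)$ with $j\in J(p)$, the port $p$ is an exceptional leaf and $j=1$.
\end{itemize}

\begin{lemma}\label{inert}
Every port has an inert twin.
\end{lemma}

\begin{proof}
Anchors are exposed and safe, hence inert. The value of an ordinary variable has the form $D_j(c)$ for at most one $j$, so (A3) applies. For an exceptional $y$, use (V4) if $v(y)$ has the form $D_1(c)$. Otherwise use $\alpha_y1$, for which $J(\alpha_y1)=\{1\}$.
\end{proof}

Let $m(v)$ be the largest height of the value at a port. Let $v(s)$ be the value of $s$ in $(T,*)$ when its variables, all ordinary, take the values given by $v$.

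\begin{lemma}[Evaluations give rules]\label{height}
Every cancellation of $v$ has a core of height less than $m(v)$. Moreover $\hgt v(U)>m(v)+h$, and
\[
v(U),\qquad\pair{v(0)}{v(1)},\qquad v(s)
\]
are the core, redex and output of a rule. The subwords of this redex at the siblings of $W_1,\dots,W_g$ are the values of $v$ at those nodes.
\end{lemma}

\begin{proof}
We show, by induction from the leaves, that $v(q)=D_j(c)$ with $j\in J(q)$ implies $\hgt c<m(v)$. As $j<g$, this is clear if $q$ is a port or falls under (V2). If $q$ falls under (V3) without cancellation, apply the induction hypothesis at $qw_{j+1}$. If $v$ cancels at $q$ with core $c'$, then $\hgt c<\hgt o(c')<\hgt c'<m(v)$, by the hypothesis at $q1$. Applying this claim at right children proves the first assertion.

Choose an inert port $p$ with $\hgt v(p)=m(v)$. We claim that every non-root proper ancestor $q$ of $p$ falls under (V3) without cancellation. Consider the counterexample $q$ nearest to $p$. If it falls under (V2), then $q0$ is a proper ancestor of $p$, because $p$ is exposed. Then $v(q0)$ is the value at a port and is taller than $v(p)$, which is impossible. If $v$ cancels at $q$ with core $c$, then $v(p)$ is a subword of $D(c)$ taller than $c$. Hence $p=qW_j$ and $v(p)=D_j(c)$ for some $j\ge1$, contrary to (I1) and (I2).

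As $p$ is deep, it follows that $\hgt v(W)>m(v)+h$. Since $\hgt(a*b)\le\hgt\pair ab$, the values of $s$ and of the side words have height at most $m(v)+h$. So $\pair{v(0)}{v(1)}$ follows $W$, and the remaining assertions hold.
\end{proof}

\subsection{Unique decoding}

The next proposition is the main step. We take a largest disagreement between two evaluations and show that it survives all the way up the tree.

\begin{proposition}\label{decode}
Let $v,v'$ be evaluations over the same rule system. If $v(U)=v'(U)$, then $v$ and $v'$ agree on all ordinary variables.
\end{proposition}

\begin{proof}
Suppose that they disagree on an ordinary variable. We will show that $v(U)\ne v'(U)$.

\emph{Step 1: a largest disagreement.} Call an exceptional variable $y$ \emph{mixed} if it is suppressed in exactly one of the two evaluations. For such a $y$, let $v_1$ be that evaluation and $v_2$ the other, and put
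\begin{equation}\label{mixed}
\begin{gathered}
a=v_1(\alpha_y0),\qquad u=v_1(\alpha_y),\\
a'=v_2(\alpha_y0),\qquad b=v_2(y),\qquad u'=v_2(\alpha_y)=a'*b.
\end{gathered}
\end{equation}
Call $y$ \emph{matched} if $u=u'=\pair{a'}b$, and \emph{unmatched} otherwise.

A port of either evaluation is \emph{discrepant} if both evaluations are defined there and differ, or if it carries an unmatched variable. Among the values taken by $v$ and $v'$ at their discrepant ports, choose $e$ with $(\rho(e),\hgt e)$ lexicographically largest, and put $\mu=\rho(e)$. By symmetry and Lemma~\ref{inert}, we may assume that $e=v(p)$ for an inert discrepant port $p$ of $v$.

Call a word $x$ \emph{small} if $(\rho(x),\hgt x)\le(\mu,\hgt e)$ lexicographically. Subwords of small words are small, and so are words of rank less than $\mu$. A word properly containing $e$ is not small. At a port common to $v$ and $v'$, the two values are equal or are both small.

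If $y$ is unmatched, then
\begin{equation}\label{unmatched}
a,\ u\text{ and }b\text{ are small.}
\end{equation}
Indeed, $b$ is small by the choice of $e$. If $\pair{a'}b$ is a redex, then $a'$ and $u'$ have rank less than $\rho(b)\le\mu$. If it is not, then $u\ne u'=\pair{a'}b$, so $u'$ and its subword $a'$ are small. In either case $a'$ and $u'$ are small, and hence so are $a$ and $u$.

\emph{Step 2: two invariants.} A pair of words $(x,x')$ is \emph{tame at $q$} if the following holds. Whenever one entry is $D_j(c)$ with $j\in J(q)$ and $c>\mu$, and the other has rank at most $c$, the other also contains $c$ at the node $w_{j+1}\cdots w_g$.

If $p=qr$, the pair is \emph{separated at $q$} if $x\ne x'$, and either some entry has rank greater than $\mu$, or $x|_r=e$. An entry fulfilling one of these alternatives is a \emph{witness}. If $q\ne p$, a witness is not small.

We will prove that at every node $q$ where both evaluations are defined, $(v(q),v'(q))$ is tame, and is separated if $q$ is an ancestor of $p$. Taking $q=U$ then finishes the proof. Tameness is clear at common ports, and separation is clear at $p$ if $v'(p)$ is defined.

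\emph{Step 3: products of tame pairs.} Let $q$ be a non-root inner node, let $(x,x')$ be tame at $q0$, and let $(z,z')$ be tame at $q1$. Put $X=\pair xz$ and $X'=\pair{x'}{z'}$. We show that $(x*z,x'*z')$ is tame at $q$. We may assume $X\ne X'$. First,
\begin{equation}\label{one-cancels}
X=D(c),\ c>\mu\quad\Longrightarrow\quad X'\text{ is not a redex, and }\rho(X')\ge c,
\end{equation}
and symmetrically. For $z=D_1(c)$, so tameness at $q1$ gives $\rho(z')\ge c$. If $X'=D(c')$, then $c'\ge c$, and by symmetry $c\ge c'$, contradicting $X\ne X'$.

Now suppose that $x*z=D_j(c)$ with $j\in J(q)$ and $c>\mu$, and that $\rho(x'*z')\le c$. If $X$ were a redex $D(c_1)$, then $c_1>c$, and \eqref{one-cancels} would give $\rho(x'*z')\ge c_1$. Hence $X=D_j(c)$.

Next, $\rho(X')\le c$. This is clear unless $X'$ is a redex $D(c')$, and then $c'>c$ would give $\rho(X)\ge c'$ by \eqref{one-cancels}. Tameness at $qw_{j+1}$ now shows that $X'$ contains $c$ at the node $w_{j+1}\cdots w_g$. So $X'$ has rank $c$ and is not $D(c)$. It is therefore not a redex, and $x'*z'=X'$ has the required form. The case with the entries exchanged is symmetric.

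\emph{Step 4: products of separated pairs.} In the setting of Step 3, suppose that $q$ is a proper ancestor of $p$, and that the pair at the child of $q$ leading to $p$ is separated. If $p$ is an exceptional leaf with parent $q$, suppose also that $X$ is not a redex. We show that $(x*z,x'*z')$ is separated at $q$.

We have $X\ne X'$. If one of them is a redex with core $c>\mu$, then by \eqref{one-cancels} one product has rank less than $c$ and the other has rank at least $c$, and we are done. So assume that any redex among $X,X'$ has core at most $\mu$.

Let $Y\in\{X,X'\}$ be the word built from the witness, so that $\rho(Y)\ge\mu$. Suppose $Y$ is a redex. Then $Y=D(\mu)$, so $Y=X$ and this word contains $e$ at the node corresponding to $p$. Since $\rho(e)=\mu$, we get $p=qW_j$ and $e=D_j(\mu)$ for some $j\ge1$. By (I2), $p$ is an exceptional leaf with parent $q$, contrary to our assumption.

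Thus $Y$ is not a redex, and is itself one of the two products. The other product is either the other member of $\{X,X'\}$ or an output of rank less than $\mu$. It differs from $Y$, so the pair is separated with witness $Y$.

\emph{Step 5: the induction.} Let $q$ be a non-root inner node, and assume the assertion of Step 2 below $q$. If both evaluations are defined at $q1$, then Steps 3 and 4 apply, with (I1) supplying the extra hypothesis. Otherwise $q1$ carries an exceptional variable $y$ that is suppressed in at least one evaluation. In that case $p\ne q0$, since $p$ is exposed.

Suppose $y$ is suppressed in both. The pairs at $q$ and $q0$ are then the pairs at the common ports $\alpha_y$ and $\alpha_y0$. So the first is tame, and the second cannot be separated at $q0$. By induction, $q$ is not a proper ancestor of $p$, and there is nothing more to prove.

Suppose $y$ is mixed. Use the notation \eqref{mixed}, and put $d=v_2(q0)$. The pair at $q0$ has entries $a,d$, and the pair at $q$ has entries $u,d*b$. Observe that if $a$ is small, then tameness at $q0$ says precisely that
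\begin{equation}\label{d-tame}
d\ne D_j(c)\quad\text{for all }j\in J(q0)\text{ and }c>\mu,
\end{equation}
and only $d$ can be a witness at $q0$.
\begin{itemize}
\item Case 1: $y$ is matched. Then $u=a'*b$, and $p$ is not a child of $q$. Either $a=a'$ or both are small, so replacing $a$ by $a'$ in the pair at $q0$ preserves tameness and separation. Apply Steps 3 and 4 to the new pair and to $(b,b)$.
\item Case 2: $y$ is unmatched, so that \eqref{unmatched} holds. Suppose $d*b=D_j(c)$ with $j\in J(q)$ and $c>\mu$. As $\rho(b)\le\mu$, the word $\pair db$ is not a redex, and we must have $w_{j+1}=0$ and $d=D_{j+1}(c)$. This contradicts \eqref{d-tame}. Since $u$ is small, the pair at $q$ is tame.

If $p$ lies below $q0$, then $d$ is a witness, so $\rho(d)\ge\mu\ge\rho(b)$ and $\pair db$ is not a redex. If $p=q1$, then $v=v_2$ and $b=e$, and $\pair db$ is not a redex by (I1). In both situations $d*b=\pair db$ is not small, so it differs from $u$, and it witnesses separation at $q$.
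\end{itemize}
This completes the induction.
\end{proof}

\subsection{Building the model}

\begin{proof}[Proof of Theorem~\ref{small-canc}]
We define rule systems $\mathcal S_0\subseteq\mathcal S_1\subseteq\cdots$, where the cores of $\mathcal S_m$ have height less than $m$. Let $\mathcal S_0$ be empty. To form $\mathcal S_{m+1}$, take each evaluation $v$ over $\mathcal S_m$ with $\hgt v(U)=m$, and add the rule given by Lemma~\ref{height}. The side words and $s$ involve only ordinary variables. So by Proposition~\ref{decode}, evaluations giving the same core give the same rule, and $\mathcal S_{m+1}$ is a rule system. Let $*$ be the operation of the union $\mathcal S$.

Take any assignment in $(T,*)$, let $v$ be the resulting evaluation over $\mathcal S$, and put $m=\hgt v(U)$. By Lemma~\ref{height}, all cancellations of $v$ have cores of height less than $m$. The same holds in the computation of $v(s)$, where every word formed has height at most $m(v)+h<m$. Hence $v$ is also an evaluation over $\mathcal S_m$, with the same value of $s$. Its rule belongs to $\mathcal S_{m+1}$, so the value of $t$ is $v(0)*v(1)=v(s)$. Thus $(T,*)$ satisfies $s\simeq t$.

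Finally, every redex contains a path labelled $U$. A word without such a path therefore evaluates to itself when each variable is sent to itself, and two different such words take different values.
\end{proof}

\section{Syntactic arguments}\label{prune-sec}

We return to the random law $\E$, written $s\simeq t$, and to the parameters of Section~\ref{notation-sec}. Let $W$ be the node at depth $2g$ on the spine of $t$. Reversing all products preserves both implication and the distribution of $\E$, so we may assume $w_1=1$.

\begin{proposition}[Pruning]\label{prune}
W.h.p.\ one can replace some subwords of $t$ by distinct new variables so that the resulting law $s\simeq t^*$ is admissible along $W$.
\end{proposition}

The law $s\simeq t^*$ implies $\E$, which is an instance of it. We prove the proposition by revealing first the directions in $t$ and then its variables.

\subsection{Directions}

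A uniform shape remains uniform if we exchange the children of each inner node according to an independent fair coin. These exchanges preserve the spine and the properties in Lemma~\ref{shape}. So we fix a shape with those properties and use only the coins. Then $W$ is a uniform string.

Let $j_0$ be the least $j\ge2$ with $w_j=1$. It has a geometric distribution, so we may regard it as a fixed constant. Put $\varepsilon=2^{-j_0}/100$. A string ending in $W_{j_0}$ also ends in $W_1$, so $j_0$ is never the least element of $J(q)$. Safe nodes are plentiful because
\begin{equation}\label{deficit}
\sum_{j\ge1,\ j\ne j_0}2^{-j}=1-2^{-j_0}<1.
\end{equation}

\begin{lemma}\label{directions}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] Condition \textup{(A1)} holds, and every element of every $J(q)$ is less than $g_0$. In particular, \textup{(A2)} holds.
\item[(b)] The numbers of left leaves and of right leaves are both $n/2+o(n)$.
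\item[(c)] Every non-shallow leaf has a safe ancestor within distance $\ell$.
\item[(d)] At least $\varepsilon n$ safe cherries have non-shallow leaves and have a cherry as their sibling.
\end{itemize}
\end{lemma}

\begin{proof}
Conditioning on $w_1$ and $j_0$ increases probabilities by at most a bounded factor, so we ignore it in (a) and (b).

(a) A path of length $g_0$ starting at a non-root node is labelled $W_{g_0}$ with probability $2^{-g_0}\le n^{-2}$. This is because its $i$th letter is decided by a coin at depth at least $i$, which affects neither its earlier letters nor $w_1,\dots,w_i$. There are $O(n)$ such paths. Similarly, each of the $g$ equalities forbidden by (A1) has probability $2^{-g}$.

(b) A cherry has one leaf of each kind, and the directions of the remaining leaves are independent.

(c) Condition on $W$. The last $\ell$ letters of a non-shallow leaf are still independent and uniform. Suppose (a) holds and the leaf has no safe ancestor within distance $\ell$. Repeatedly deleting the shortest possible suffix $W_j$ shows that it ends in a concatenation of $\lceil\log^2n\rceil$ strings $W_j$ with $j<g_0$ and $j\ne j_0$. By \eqref{deficit}, this has probability at most $(1-2^{-j_0})^{\log^2n}=o(1/n)$.

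(d) Condition on $W$ again, and put $r=\lfloor\log\log n\rfloor$. At least $n/50$ cherries have the last two properties. For each such cherry $q$, the event that $J(q)$ has no element at most $r$ has probability at least $2^{-j_0}$, by \eqref{deficit}. It depends only on the coins at the $r$ nearest proper ancestors of $q$, so it is independent of all but $2^{O(r)}=n^{o(1)}$ of the other such events. By Chebyshev's inequality, w.h.p.\ at least $2\varepsilon n-o(n)$ of these events occur. The expected number of these cherries for which $J(q)$ has an element greater than $r$ is at most $2^{-r}n=o(n)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Variables}

Now fix a shape satisfying Lemmas~\ref{shape} and~\ref{directions}, and fix $M=(1+o(1))n/\log n$ in Lemma~\ref{variables}. For a non-shallow leaf $\lambda$, let $\pi(\lambda)$ be its nearest safe ancestor. Since $h\le n^{0.21}$, every node within distance $\ell$ of a non-shallow leaf is deep.

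Take the first $\lfloor\varepsilon n\rfloor$ cherries, from left to right, given by Lemma~\ref{directions}(d). Divide the leaves into four \emph{classes}: the sets $A_0,A_1$ of left and right leaves of these cherries, and the sets $Z_0,Z_1$ of remaining left and right leaves. Put the leaves of $s$ in $Z_0$, and count them as shallow.

Let $\kappa=\lceil4/\varepsilon\rceil$. A variable is \emph{rich} in a class if it occurs there at least $\kappa$ times. We call a variable
\begin{itemize}
\item \emph{normal} if it is rich in $A_0$, or rich in $Z_0$ and in at least one of $A_1,Z_1$;
\item \emph{lopsided} if it is rich in $A_1$ but in neither $A_0$ nor $Z_0$;
\item \emph{weak} otherwise.
\end{itemize}
Leaves inherit these names from their variables.

A \emph{trigger} is a non-shallow leaf that is either weak, or is a lopsided right leaf whose sibling is a lopsided leaf. A leaf is \emph{cut} if it has an ancestor $\pi(\lambda)$ with $\lambda$ a trigger. Let $\Phi$ be the set of leaves that are cut, are shallow, or are siblings of lopsided leaves.

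\begin{lemma}\label{labels}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] Every shallow leaf is normal.
\item[(b)] For no trigger $\lambda$ is the sibling of $\pi(\lambda)$ a lopsided leaf.
\item[(c)] Every normal variable occurs outside $\Phi$ in each class in which it is rich, and every lopsided variable occurs in $A_1\setminus\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
In a set of $\theta n+o(n)$ leaves, the number of occurrences of a given variable is binomial with mean $(\theta+o(1))\log n$. It is less than $3\kappa$ with probability $n^{-\theta+o(1)}$. A lopsided variable has fewer than $3\kappa$ occurrences in $A_0\cup Z_0$, where $\theta=1/2$. A weak variable has fewer than $3\kappa$ occurrences in $A_0\cup A_1\cup Z_i$ for some $i$, where $\theta=1/2+\varepsilon$. Also, w.h.p.\ no variable occurs more than $\log^2n$ times. So w.h.p.\ there are
\begin{equation}\label{counts}
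\text{at most }n^{1/2-3\varepsilon/4}\text{ weak leaves and at most }n^{1/2+\varepsilon/8}\text{ lopsided leaves.}
\end{equation}

Condition on the number of occurrences of each variable in each class, and assume \eqref{counts}. This determines the kind of every variable. The occurrences are now placed by independent uniform bijections, one for each class, and every class has size at least $\lfloor\varepsilon n\rfloor$. Put
\[
\beta=n^{-1/2-3\varepsilon/4},\qquad\eta=n^{-1/2+\varepsilon/8}.
\]
For fixed $i,j$, the probability that $i$ specified leaves are weak and $j$ other specified leaves are lopsided is $O(\beta^i\eta^j)$. Hence (a) fails with probability $O(n^{0.45}\eta)=o(1)$, and (b) fails with probability $O(n\beta\eta+n\eta^3)=o(1)$.

A given leaf is a trigger with probability $O(\beta+\eta^2)=O(\beta)$. By Lemma~\ref{shape}(d), the expected number of cut leaves is $O(\beta n^{3/2}\log^4n)$. Therefore w.h.p.
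\begin{equation}\label{phi}
|\Phi|\le n^{1-\varepsilon/2}.
\end{equation}

For (c), first reveal the positions of all weak and lopsided occurrences, except the lopsided ones in $A_1$. This determines $\Phi\cap A_1$. Indeed, $\pi(\lambda)$ is the parent of $\lambda$ when $\lambda\in A_1$. So an unrevealed lopsided occurrence at $\lambda$ can affect only its own cherry, and it is a trigger only if its sibling is lopsided, in which case $\lambda$ is already known to lie in $\Phi$.

At least $\varepsilon n/2$ places in $A_1$ remain free. If $|\Phi\cap A_1|\le n^{1-\varepsilon/2}$, then $\kappa$ specified occurrences in $A_1$ of a lopsided variable all land in $\Phi$ with probability at most
\[
(2n^{-\varepsilon/2}/\varepsilon)^\kappa=O(n^{-2}).
\]
Next reveal the remaining lopsided occurrences, which determines $\Phi$. If \eqref{phi} holds, the same estimate applies to each normal variable in each class in which it is rich. A union bound gives (c).
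\end{proof}

\subsection{The pruned law}

\begin{proof}[Proof of Proposition~\ref{prune}]
Form $t^*$ by replacing the subwords at the outermost nodes $\pi(\lambda)$, for $\lambda$ a trigger, by distinct new variables. These nodes are deep, so $W$ and the side words are unchanged, and (A1) and (A2) persist. By Lemma~\ref{labels}(a), no weak variable remains, and the variables of $s$ are normal.

Declare a variable exceptional if it is lopsided and has no occurrence as a left child in $t^*$. Then every leaf outside $\Phi$ is an exposed leaf of $t^*$. We check (A3) and (A4).
\begin{itemize}
\item A new variable occurs at a safe node, which is exposed by Lemma~\ref{labels}(b).
\item The leaves in $A_0$ are safe, being left children of safe nodes. So by Lemma~\ref{labels}(c), a normal variable has an exposed safe occurrence, or has exposed left and right occurrences.
\item An ordinary lopsided variable has an exposed right occurrence by Lemma~\ref{labels}(c). It also has a left occurrence in $t^*$, which is deep. The sibling of that occurrence is not a lopsided leaf, for otherwise both would have been cut. So it is exposed.
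\item An exceptional variable occurs only at deep right leaves, and occurs in $A_1\setminus\Phi$. The parent of this occurrence is a deep safe cherry of $t^*$. Its sibling was an inner node of $t$, so is not an exceptional leaf. This cherry serves as the anchor.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prune} and Theorem~\ref{small-canc}, w.h.p.\ $\E$ has an infinite model, and every non-trivial consequence of $\E$ contains a path labelled $U$. Such a consequence has order at least $g$, which gives (i). The law $\E'$ has $O(n)$ paths of length $g$. By the coin argument each is labelled $U$ with probability $2^{-g}$, which gives (ii).
\end{proof}

\begin{remark}\label{two-laws}
Theorem~\ref{main} does not extend to the conjunction of two random laws. By Lemma~\ref{spine}, with probability $1/32-o(1)$ one of $\E,\E'$ has the form $x\simeq y\op t_1$ and the other has the form $x\simeq t_2\op y$, with $x\ne y$. In a common model every $L_a$ and every $R_a$ is surjective. W.h.p.\ the first law has a variable that occurs once in $t_1$ and nowhere else. The right side is then both a surjective and a constant function of that variable, so the model has one element.
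\end{remark}

\section{Implications for finite magmas}\label{finite-sec}

\subsection{Reduction to repetition-free laws}

\begin{lemma}\label{constant}
Let $s$ be repetition-free, and put $d=\max(1,\hgt s)$. Assume the following.
\begin{itemize}
\item[(F1)] Some variable $z$ occurs exactly once in $t$ and not at all in $s$.
\item[(F2)] For every binary string $\omega$ of length $d$, there is a node $q\omega$ of $t$ such that $t|_{q\omega}$ is an instance of $s$ containing all occurrences in $t$ of the variables of $s$, and the $d$ subwords hanging off the path from $q$ to $q\omega$ are distinct variables.
\end{itemize}
Then $s$ is constant in every finite model of $s\simeq t$.
\end{lemma}

\begin{proof}
Let $I$ be the set of values of $s$ in a finite model. Take $\omega$ and $q$ as in (F2), and fix values for all variables not in $s$. The value of $t$ is obtained from that of $t|_{q\omega}$ by a fixed map $\varphi\circ\psi$, where $\psi$ is the composition of the $d$ multiplication operators between $q\omega$ and $q$. As the variables of $s$ vary, $t$ takes every value in $I$, while $t|_{q\omega}$ stays in $I$. So $\varphi(\psi(I))\supseteq I$, and $\psi$ is injective on $I$ by finiteness. Since $\omega$ and the fixed values were arbitrary, every composition of $d$ operators $L_a,R_a$ is injective on $I$. Hence so is each single operator.

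Let $N$ be a minimal non-empty submagma. Then $N\op N=N$, because $N\op N$ is a submagma. So every element of $N$ is a value of every repetition-free word, and $N\subseteq I$. If all variables take values in $N$, then $t$ is an injective function of $z$, while $s$ does not depend on $z$. Thus $N$ has a single element, which we call $0$.

By induction on a repetition-free word $u$, any composition of at least $\hgt u$ operators $L_0,R_0$ takes its values among those of $u$. Hence compositions of $d$ such operators map $I$ injectively into $I$. Any composition of $L_0$ and $R_0$ can be extended on the outside to one whose length is a multiple of $d$, so it is injective on $I$. Now set all variables other than $z$ equal to $0$. Then $t$ is both injective and constant as a function of $z\in I$, so $|I|=1$.
\end{proof}

Let $Q$ be the sequence of steps along the path from the root of $s$ to its leftmost leaf. If $s$ is repetition-free and the spine of $t$ continues with the steps $Q$ from a node $q$, then $t|_q$ is an instance of $s$. Take the first spine node $q$ from which the steps $Q$ occur, replace $t|_q$ by a copy of $s$, and give all leaves of the resulting law distinct variables. This defines $\E^\flat$. If there is no such node, let $\E^\flat$ be the singleton law.

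Let $\nu$ be the distribution of the law built in the same way from a $\mathrm{GW}$ shape $s$ and an infinite sequence of independent steps as in Lemma~\ref{spine}. Almost surely $Q$ occurs in this sequence.

\begin{proposition}\label{flat}
W.h.p.\ the laws $\E$ and $\E^\flat$ have the same finite models. The distribution of $\E^\flat$ converges to $\nu$ in total variation.
\end{proposition}

\begin{proof}
Fix the shape of $s$ and an integer $L$. The first $L$ steps of the spine converge to independent steps. Since $M\to\infty$, w.h.p.\ all leaves of $s$ and of the first $L$ subwords hanging off the spine carry distinct variables.

For each $\omega$, consider the sequence of $d$ steps with directions $\omega$ and one-leaf shapes, followed by $Q$. It has positive probability. So all $2^d$ of these sequences appear among $L$ independent steps with probability tending to $1$ as $L\to\infty$. This proves the convergence to $\nu$, and shows that (F2) holds w.h.p. Condition (F1) holds w.h.p.\ by Lemma~\ref{variables}.

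The same argument shows that w.h.p.\ the leaves of $\E$ outside $t|_q$ carry distinct variables, where $q$ is the node used to define $\E^\flat$. In a finite model of $\E$, all instances of $s$ have the same value by Lemma~\ref{constant}, so $\E^\flat$ holds. Conversely, $\E$ is an instance of $\E^\flat$.
\end{proof}

\subsection{The limiting density}

The next lemma uses the standard subset construction for tree automata.

\begin{lemma}\label{automaton}
For repetition-free laws $\F,\F'$, the relations $\F\models\F'$ and $\F\modelsfin\F'$ are equivalent, and can be decided in polynomial time.
\end{lemma}

\begin{proof}
If one side of $\F$ is a variable, then $\F$ implies every law. Otherwise, let $\Sigma$ be the set of shapes of subwords of the two sides of $\F$, including the one-leaf shape $\bullet$. Define a finite magma $\mathcal P$ on the subsets of $\Sigma$ containing $\bullet$ as follows. The product of $A$ and $B$ is
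\[
\{\bullet\}\cup\{a\op b\in\Sigma:\ a\in A,\ b\in B\},
\]
unless this set contains the shape of a side of $\F$, in which case the product is $\Sigma$. By induction, every value of a word whose shape lies in $\Sigma$ contains that shape. So both sides of $\F$ always evaluate to $\Sigma$, and $\mathcal P$ satisfies $\F$.

Consider the following polynomial-time test: both sides of $\F'$ evaluate to $\Sigma$ when every variable is sent to $\{\bullet\}$. If $\F\modelsfin\F'$, the test succeeds. To see this, send the variables of one side to $\{\bullet\}$ and those of the other side to the idempotent $\Sigma$.

Conversely, in any model of $\F$ both sides have a common constant value $0$. Every sufficiently tall complete binary word evaluates to $0$. So $0\op0=0$, and $0$ is a value of every word. By induction, if a word evaluates to $A$ in the test, then each of its values in the model is a value of every repetition-free word with shape in $A$. If the test succeeds, both sides of $\F'$ are therefore identically $0$, and $\F\models\F'$.
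\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-fin}]
Proposition~\ref{flat} gives the first assertion. It also shows that $\Prob(\E\modelsfin\E')$ tends to $\gamma=\Prob(\F\modelsfin\F')$, where $\F,\F'$ are independent with distribution $\nu$. By enumerating shapes and finite sequences of steps, and applying Lemma~\ref{automaton}, one can approximate both $\gamma$ and $1-\gamma$ from below. So $\gamma$ is computable.

Let $s,s'$ be the left sides of $\F,\F'$. They have order $0$, order $1$, or order at least $2$ with probabilities $1/2$, $1/8$ and $3/8$. If $s$ has order $0$, then $\F$ implies every law. If $s$ has order $1$, then $\F$ says that the operation is constant, and implies $\F'$ exactly when $s'$ has positive order. These two cases contribute $1/2+1/16=9/16$.

Suppose $s$ has order at least $2$ and $\F\models\F'$. Then $s'$ contains an instance of $s$, since otherwise no rewrite using $\F$ applies to it. So $s'$ has larger order than $s$, or has the same shape. Each shape of order at least $2$ has probability at most $1/32$. By symmetry, this case contributes at most
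\[
\frac12\Bigl(\frac38\Bigr)^2+\frac12\cdot\frac38\cdot\frac1{32}=\frac{39}{512}.
\]
Hence $9/16\le\gamma\le327/512<0.64$.
\end{proof}

\subsection{Spectra and algorithms}

\begin{proof}[Proof of Corollary~\ref{cor-austin}]
With probability $1/2+o(1)$, both sides of $\E$ have positive order, and a constant operation on any set is a model. Otherwise $s$ is a variable. In that case, w.h.p., $\E$ has no non-trivial finite model by Proposition~\ref{flat}, and has an infinite model by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-alg}]
The algorithm constructs $W$ and $t^*$ as in Section~\ref{prune-sec}, after reversing all products in both laws if necessary. It checks Definition~\ref{admissible} for the division of the variables given there, and checks that $\E'$ is non-trivial and has no path labelled $U$. These checks certify $\E\not\models\E'$.

For each of the two laws, it then checks the hypotheses of Lemma~\ref{constant} and the distinctness of variables used at the end of the proof of Proposition~\ref{flat}. Condition (F2) can hold only when $2^d$ is at most the number of nodes, so this takes polynomial time. Finally, it applies Lemma~\ref{automaton} to the two repetition-free laws. It declines if any construction or check fails, which we have shown happens with probability $o(1)$.
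\end{proof}

\section{Conclusions and future directions}

At order $4$, the finite and unrestricted implication graphs almost coincide. At large order they separate: the finite models of a typical law depend on a bounded part of its shape, while an infinite model can violate all short non-trivial laws at once. Our results are asymptotic and do not settle any particular short law. Several questions remain.

\begin{enumerate}
\item At what order does the proportion of laws equivalent to $x\simeq y$ begin to fall, and how fast does it tend to $0$?
\item Does almost every law have a decidable equational theory? Pruning strengthens the law, so our construction does not describe its free magmas.
\item Can the bound $n^{1/5}$ in Theorem~\ref{main} be raised to $(1-o(1))n$?
\item Does the probability that two random laws together imply $x\simeq y$ converge? By Remark~\ref{two-laws}, any limit is at least $1/32$.
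\item If the number of variables is fixed, does a long random law $x\simeq t$ have a non-trivial finite model? Condition (F1) fails in that setting.
\end{enumerate}

\end{document}
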